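\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\veps}{\varepsilon}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EO}{\mathrm{EO}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}

\title[Improper Isometries over Noetherian Rings]{Improper Isometries over Noetherian Rings and the Exceptional Dimensions $0$, $1$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $R$ be a commutative ring in which $2$ is invertible, and let $(A,\sigma)$ be an Azumaya $R$-algebra with orthogonal involution. An element of $\mathrm{O}(A,\sigma)=\{u\in A: u^\sigma u=1\}$ is \emph{improper} if its reduced norm is $-1$. Over a field, improper elements exist exactly when the Brauer class $[A]$ vanishes \cite[Lemma~2.6.1b]{Kneser}. First \cite{First1} extended this criterion to semilocal rings, and showed that its ``if'' part already fails over Dedekind domains. He later proved the ``only if'' part for all rings \cite{First2}. Here we determine the exact range of validity of the criterion, in terms of the dimension of $R$ and the degree and Witt index of $(A,\sigma)$.

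One further invariant, which is invisible over semilocal rings, has to be taken into account. If $[A]=0$, then $A\cong\End_R(V)$ and $\sigma$ is adjoint to a nondegenerate quadratic form on $V$ with values in an invertible module $L$ \cite[Theorem~4.2a]{Saltman}. The class of $L$ in $\Pic R/2\Pic R$ depends only on $(A,\sigma)$, and we denote it by $\lambda(\sigma)$. Thus $[A]$ and $\lambda(\sigma)$ both vanish precisely when $(A,\sigma)$ is adjoint to a \emph{quadratic space}, meaning a finitely generated projective module with a nondegenerate $R$-valued quadratic form. The criterion to be studied is
\begin{equation}\label{EQ:crit}
\mathrm{O}(A,\sigma)\text{ has an improper element}
\quad\Longleftrightarrow\quad
[A]=0\text{ and }\lambda(\sigma)=0. \tag{$*$}
\end{equation}

We say that a quadratic space, or a pair $(A,\sigma)$, has \emph{Witt index at least $i$} if this holds over the residue field of every prime ideal of $R$. (Over a field, the Witt index of $(A,\sigma)$ is the largest reduced dimension of a right ideal $I$ with $I^\sigma I=0$. When $A$ is split, it is the Witt index of the corresponding form.) Our main result is:

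\begin{thm}\label{TH:main}
Let $d,i\geq 0$ and $n\geq\max\{1,2i\}$ be integers. The following are equivalent.
\begin{enumerate}
\item[(a)] Criterion \eqref{EQ:crit} holds for all $(A,\sigma)$ of degree $n$ and Witt index at least $i$, over all noetherian rings $R$ with $2\in R^\times$ and $\dim R\leq d$.
\item[(b)] The same holds over all smooth affine domains of dimension $d$ over fields of characteristic $0$.
\item[(c)] Either $n$ is odd, or $i>d$, or else $i=d\in\{0,1,3\}$ and $n>2d$.
\end{enumerate}
\end{thm}

The isometries are supplied by the next theorem.

\begin{thm}\label{TH:exist}
Let $R$ be a commutative ring with $2\in R^\times$ and let $V$ be a quadratic space of constant rank $n>0$ over $R$. Then $V$ has an isometry of determinant $-1$ in each of the following cases.
\begin{enumerate}
\item[(i)] The ring $\overline R=R/\Jac R$ is noetherian of dimension at most $d$, and either $d=0$ or $V\otimes\overline R$ has Witt index at least $d+1$.
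\item[(ii)] The ring $R$ is noetherian of dimension at most $d$, where $d\in\{1,3\}$, the space $V$ has Witt index at least $d$, and $n>2d$.
\end{enumerate}
\end{thm}

The implication ``$\Rightarrow$'' in \eqref{EQ:crit} holds over every ring, by \cite{First2} and a spinor norm computation (Lemma~\ref{LM:nec}). The semilocal criterion of \cite{First1} therefore corresponds to $d=0$ in (i), and it is the first of exactly three exceptional cases on the boundary $i=d$.

\medskip

Case (i) is a stable range statement, in which the isometry is a reflection. It is in the tradition of Roy's work \cite{Roy}; for generically split forms over smooth affine varieties, compare Wendt's splitting theorem \cite[Theorem~5.1]{Wendt}. The substance of Theorem~\ref{TH:main} lies in the range $i\leq d$, where splitting theorems cannot produce the isometry. Indeed, in case (ii) it can happen that $V$ has no orthogonal summand of odd rank (Example~\ref{EX:no-summand}). We obtain the isometry by approximation instead. For Dedekind domains this method goes back to the classical theory of spinor genera and to Harder \cite{Harder}. In dimension $3$ the extra ingredient is the cross product. We do not know whether, in (ii), the dimension of $R$ can be replaced with that of $\overline R$.

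On the negative side, the case $(d,i,n)=(1,1,2)$ is essentially the last example of \cite{First1}, and for $n=2i$ the Euler class of Edidin and Graham \cite[Theorem~1(c)]{EG} provides an obstruction. Our examples have arbitrarily large rank. They rely on the following consequence of Bott's work, due to Milnor \cite[Theorem~1]{Milnor}: \emph{a real vector bundle on $S^k$ has $w_k=0$ unless $k\in\{1,2,4,8\}$.} The case $i=d=2$ needs a separate example, over the reals.

\section{Proof of Theorem~\ref{TH:exist}}

Given a quadratic space $(V,q)$, put $b(v,v')=q(v+v')-q(v)-q(v')$. If $q(v)$ is a unit, $\tau_v$ denotes the reflection in $v$. If $q(e)=b(e,z)=0$, the Eichler transformation
\[
E_{e,z}(v)=v+b(v,e)z-b(v,z)e-q(z)b(v,e)e
\]
is an isometry of determinant $1$.

In the next two lemmas, $S$ is a commutative ring with $2\in S^\times$ and
\begin{equation}\label{EQ:split}
V=P\oplus P'\oplus W,\qquad q(x,y,w)=x\cdot y+q(w),
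\end{equation}
where $W$ is a quadratic space and $P,P'$ are copies of $S^i$, $i\geq1$, with bases $e_1,\dots,e_i$ and $f_1,\dots,f_i$. Let $\EO(V)$ be the group generated by the $E_{e,z}$ of the following three kinds:
\begin{itemize}
\item $e\in P$ and $z\in P\oplus W$;
\item $e\in P'$ and $z\in P'\oplus W$;
\item $e$ is one of the $e_j$ or $f_j$, and $z\in e^\perp$.
\end{itemize}

The first lemma is a general position argument of the type used in \cite{Roy}.

\begin{lem}\label{LM:orbit}
Suppose that $S$ is noetherian and let $v\in V$ satisfy $q(v)=1$. If $\dim S<i$, then the $\EO(V)$-orbit of $v$ meets $P\oplus P'$. If $\dim S<i-1$, then it contains $e_i+f_i$.
\end{lem}

\begin{proof}
Write $v=(x,y,w)$. We arrange, for $j=1,\dots,i$ in turn, that every prime containing $x_1,\dots,x_j$ has height at least $j$. Let $\frakp_1,\dots,\frakp_k$ be the minimal primes over $(x_1,\dots,x_{j-1})$, and let $v'$ be the component of $v$ orthogonal to $e_1,f_1,\dots,e_j,f_j$. For $s\in S$, the transformation $E_{e_j,sv'}$ preserves $x_1,\dots,x_{j-1}$ and replaces $x_j$ with
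\[
x_j-q(v')\,s\,(2+sy_j).
\]
If $x_j\in\frakp_l$, then $q(v')\equiv1\bmod\frakp_l$. For each such $l$, choose $s_l\notin\frakp_l$ lying in all the other $\frakp_{l'}$. Since $4\notin\frakp_l$, we may choose its sign so that $2+s_ly_j\notin\frakp_l$. Taking $s$ to be the sum of these $s_l$ makes the new $x_j$ avoid all of $\frakp_1,\dots,\frakp_k$, as required.

If $\dim S<i$, then $x$ is now unimodular. Choose $f\in P'$ with $b(v,f)=1$. Then $E_{f,-w}(v)\in P\oplus P'$.

If $\dim S<i-1$, then $(x_1,\dots,x_{i-1})$ is unimodular, so applying $E_{e_i,z}$ with a suitable $z\in\sum_{j<i}Sf_j$ gives $x_i=1$. Let $z'$ be the component of the resulting $v$ orthogonal to $e_i$ and $f_i$. Then $E_{f_i,-z'}(v)=e_i+cf_i$ for some $c$, and $c=q(v)=1$.
\end{proof}

The exceptional dimensions come from the following lemma. Its point is that $u_0$ does not depend on $v$.

\begin{lem}\label{LM:key}
Suppose that $i\in\{1,3\}$, and let $w\in W$ be such that $a:=q(w)$ is a unit. Put $u_0=a\id_P\oplus\, a^{-1}\id_{P'}\oplus\,\tau_w$, an isometry of determinant $-1$. Then $\tau_v\in\EO(V)u_0$ for every $v\in P\oplus P'$ with $q(v)=1$.
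\end{lem}

\begin{proof}
Write $v=e+f$ with $e\in P$ and $f\in P'$, so that $e\cdot f=1$. Then $P=Se\oplus Q$ and $P'=Sf\oplus Q'$, where $Q=P\cap f^\perp$ and $Q'=P'\cap e^\perp$. Direct computation shows that $\gamma:=E_{e,w}E_{f,w/a}E_{e,w}$ acts by
\[
e\mapsto -a^{-1}f,\qquad f\mapsto -ae,\qquad w\mapsto -w,
\]
and fixes the vectors orthogonal to $e,f,w$. As $\tau_v$ sends $e$ to $-f$ and $f$ to $-e$, we get $\tau_v=\gamma\delta^{-1}u_0$, where $\delta$ acts as $a$ on $Q$, as $a^{-1}$ on $Q'$, and trivially on $Se\oplus Sf\oplus W$. It remains to see that $\delta\in\EO(V)$. If $i=1$, then $\delta=\id$.

Let $i=3$. Define $\varphi:P\to P'$ and $\psi:P'\to P$ by $\varphi(x)=e\times x$ and $\psi(y)=y\times f$. They kill $e$ and $f$, respectively, and by the triple product formula they restrict to mutually inverse isomorphisms between $Q$ and $Q'$. Their matrices are alternating, so for $s\in S$ the maps
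\[
(x,y,w')\mapsto(x+s\psi(y),y,w'),\qquad (x,y,w')\mapsto(x,y+s\varphi(x),w')
\]
are products of transformations $E_{e_j,te_k}$ and $E_{f_j,tf_k}$, respectively. These maps fix $Se\oplus Sf\oplus W$ pointwise. Identifying $Q'$ with $Q$ via $\varphi$, they act on $Q\oplus Q'$ as
$\left[\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right]$.
By Whitehead's lemma, $\left[\begin{smallmatrix}a&0\\0&a^{-1}\end{smallmatrix}\right]$ is a product of such matrices. Hence $\delta\in\EO(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:exist}]
Suppose first that $R$ is noetherian, $\dim R\leq d$, and $V$ has Witt index at least $i\geq1$. Vectors with $q(v)=1$ and isometries of determinant $-1$ are points of smooth $R$-schemes, so they lift modulo the nilradical. In looking for either, we may therefore assume that $R$ is reduced.

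The total ring of fractions of $R$ is then a finite product of fields. Hence there is a non-zero-divisor $g\in R$ such that, over $B=R[1/g]$, the space $V$ has the form \eqref{EQ:split} with $W$ diagonal. Let $\hat R$ be the $g$-adic completion of $R$ and let $\hat B=\hat R[1/g]$. Both $R/gR$ and $\hat B$ are noetherian of dimension less than $d$; for $\hat B$, this is because $\dim\hat R\leq d$ and $g\in\Jac\hat R$.

Give $\hat B$ the topology in which the subgroups $g^k\hat R$ form a basis of neighborhoods of $0$. The image of $B$ is dense in $\hat B$, and the preimage in $B$ of the open subring $\hat R$ is $R$. This has two consequences:
\begin{enumerate}
\item[(A)] Every element of $\EO(V_{\hat B})$ is a limit of elements of $\EO(V_B)$. Indeed, the generators depend polynomially on parameters which range over projective modules defined over $B$.
\item[(B)] If $N$ is $V$ or $\End_R(V)$, then $N_{\hat R}$ is open in $N_{\hat B}$ and its preimage in $N_B$ is $N$.
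\end{enumerate}

We claim that $q$ represents $1$ if $i>d$, and argue by induction on $d$, starting from the zero ring. By induction, $q$ represents $1$ over $R/gR$. By Hensel's lemma, there is $\hat v\in V_{\hat R}$ with $q(\hat v)=1$. Lemma~\ref{LM:orbit} gives $\hat v\in\EO(V_{\hat B})(e_i+f_i)$. By (A) and (B), some vector of $\EO(V_B)(e_i+f_i)$ lies in $V$. This proves the claim.

To prove (ii), take $i=d$. The claim applies to $R/gR$, so again there is $\hat v\in V_{\hat R}$ with $q(\hat v)=1$. Since $n>2d$, the diagonal space $W$ is nonzero, and we can form the isometry $u_0$ of Lemma~\ref{LM:key} over $B$. By Lemmas~\ref{LM:orbit} and~\ref{LM:key},
\[
\tau_{\hat v}\in\EO(V_{\hat B})\,u_0\,\EO(V_{\hat B}).
\]
By (A), $\tau_{\hat v}$ is a limit of isometries of $V_B$ of determinant $-1$. As $\tau_{\hat v}$ is defined over $\hat R$, (B) shows that one of them belongs to $\End_R(V)$. Since $R\subseteq B$, it is an isometry of $V$ of determinant $-1$.

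Finally, let $R$ be as in (i). Then $q$ represents a unit over $\overline R$. For $d>0$ this is the claim, and for $d=0$ it holds because $\overline R$ is a finite product of fields. Any lift $v\in V$ of a representing vector has $q(v)\in R^\times$, and we take $\tau_v$.
\end{proof}

\section{Proof of Theorem~\ref{TH:main}}

We begin with the necessity of the conditions in \eqref{EQ:crit}. The argument for $\lambda(\sigma)$ is Bass's construction of the spinor norm \cite{Bass}, carried out in the graded Clifford algebra of Bichsel and Knus \cite{BK}.

\begin{lem}\label{LM:nec}
Let $R$ be a commutative ring with $2\in R^\times$ and let $(A,\sigma)$ have constant degree. If $\mathrm{O}(A,\sigma)$ has an improper element $u$, then $[A]=0$ and $\lambda(\sigma)=0$.
\end{lem}

\begin{proof}
The first assertion is \cite[Theorem~1 and Remark~2]{First2}. So let $\sigma$ be adjoint to $q:V\to L$. Over $S=\bigoplus_{j\in\Z}L^{\otimes j}$, the form $q$ becomes $S$-valued. Its Clifford algebra $C$ is $\Z$-graded, with $V$ in degree $1$ and $L$ in degree $2$. Let $c\mapsto c^*$ be the involution of $C$ fixing $V$, and put
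\[
M=\{c\in C_1: cv=-u(v)c\text{ for all }v\in V\}.
\]
It is enough to show that $c\otimes c'\mapsto c^*c'$ maps $M\otimes_RM$ isomorphically onto $L$. Since $M$ is compatible with localization, we may assume that $R$ is local and $L=R\ell$.

Now $V$ has an orthogonal basis, and for each basis vector $v$ one of $q(v\pm uv)$ generates $L$. The usual induction shows that $u$ is a product of reflections $\tau_{v_1}\cdots\tau_{v_k}$, and $k$ is odd. The element $c_0=\ell^{(1-k)/2}v_1\cdots v_k$ is a unit of $C$ lying in $M$. For $c\in M$, the element $c_0^{-1}c$ is central of degree $0$, hence lies in $R$. Thus $M=Rc_0$, and $c_0^*c_0=\ell^{1-k}q(v_1)\cdots q(v_k)$ generates $L$.
\end{proof}

When $L=R$, the isomorphism $M\otimes M\cong R$ defines the spinor norm of $u$ in $\mathrm{H}^1_{\text{\'et}}(R,\mu_2)$. The proof shows that it specializes to the usual spinor norm over each residue field.

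\medskip

We turn to the counterexamples. From now on, singular cohomology has coefficients in $\Z/2$. A complex vector bundle $V$ of rank $n$ with a nondegenerate quadratic form on a manifold $Y$ has structure group $\mathrm{O}_n(\C)\simeq\mathrm{O}(n)$. It therefore has a total Stiefel--Whitney class $w(V)=1+w_1+\dots+w_n$. If $u$ is an isometry of $V$, then its mapping torus $V_u$ is a bundle of the same kind on $Y\times S^1$. Writing $\zeta$ for the generator of $\mathrm{H}^1(S^1)$, define classes $s_j=s_j(u)\in\mathrm{H}^j(Y)$ by
\[
w(V_u)=w(V)\bigl(1+\zeta(s_0+s_1+\cdots)\bigr).
\]
They are compatible with pullback.

\begin{lem}\label{LM:top}
With this notation:
\begin{enumerate}
\item[(i)] $s_0=1$ if $\det u=-1$;
\item[(ii)] $\sum_{j=0}^nw_{n-j}(V)s_j=0$;
\item[(iii)] if $Y$ is a compact torus, then $s_j=0$ unless $j\in\{0,1,3,7\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the computation of $w_1(V_u)$, and (ii) says that $w_{n+1}(V_u)=0$. The classes $s_j$ do not change when $(V,u)$ is replaced with $(V\perp V',u\perp\id)$, so in (iii) we may assume that $V$ is trivial. Then $w_{j+1}(V_u)=\zeta s_j$, and $V_u$ is pulled back from $(Y\times S^1)/(Y\times\mathrm{pt})=\Sigma(Y_+)$. This space is homotopy equivalent to a wedge of spheres, so Milnor's theorem applies.
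\end{proof}

\begin{prp}\label{PR:complex}
Let $0\leq i\leq d$, $r\geq0$ and $n=2i+2r>0$. Suppose that $r=0$, or $i<d$, or $i\geq4$. Then there is a smooth affine domain $R$ of dimension $d$ over a field containing $\C$, and a quadratic space over $R$ of rank $n$ and Witt index at least $i$, which has no isometry of determinant $-1$.
\end{prp}

\begin{proof}
\emph{Step 1: The construction.} For $\veps\neq0,1$, let $C_\veps$ be the smooth affine curve
\[
\eta^2=(\xi^2-\veps)(1-\xi).
\]
Let $B$ be the irreducible complex variety of tuples $(\veps,P_1,\dots,P_i,a_1,c_1,\dots,a_r,c_r)$ with $\veps\neq0,1$, $P_j\in C_\veps$, $a_l\in\C^\times$ and $c_l\in\C$. Let $X$ be the affine variety whose points consist of a point of $B$, points $Q_1,\dots,Q_d\in C_\veps$, and numbers $y_l,z_l$ ($1\leq l\leq r$) with
\begin{equation}\label{EQ:cover}
y_lz_l=\veps,\qquad y_l+z_l=1+x_l,\qquad\text{where}\quad x_l:=c_l+\sum_{j=1}^d\frac{\veps}{\xi(Q_j)-l-1}.
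\end{equation}
Here we require the denominators and the numbers $\Delta_l:=4x_l+\veps(a_l-1)^2/a_l$ to be nonzero. Eliminating the $c_l$ shows that $X$ is smooth and irreducible. The projection $X\to B$ is dominant of relative dimension $d$. Let $R$ be the coordinate ring of its generic fiber. It is a smooth affine domain of dimension $d$ over $\C(B)$.

For $j\leq i$, let $L_j$ be the line bundle on $X$ associated with the divisor $Q_j=P_j$, and let $\mathbb{H}(L_j)=L_j\oplus L_j^{-1}$ be its hyperbolic space. The binary form
\[
q_l(S,T)=4ST+y_l(S-T)^2+a_l^{-1}z_l(S-a_lT)^2
\]
has determinant $\Delta_l$. Hence
\[
V=\mathbb{H}(L_1)\perp\dots\perp\mathbb{H}(L_i)\perp q_1\perp\dots\perp q_r
\]
is a quadratic space of rank $n$ and Witt index at least $i$. Suppose that $V_R$ has an isometry $u$ of determinant $-1$. It extends to the preimage $X_U$ of a dense Zariski open subset $U\subseteq B$, and so gives classes $s_j$ on $Y=X_U(\C)$.

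\medskip

\emph{Step 2: Some tori in $Y$.} For real $\veps>0$ and $\sqrt\veps<\rho<1$, let $\alpha\subseteq C_\veps(\C)$ be the real oval lying over $\sqrt\veps\leq\xi\leq1$, and let $\beta_\rho$ be one of the two circles lying over $|\xi|=\rho$. They meet transversally in a single point. For small $\veps$, fix $Q^0\in\alpha$ with $\xi(Q^0)=\frac12$.

We may assume that $U$ is defined by the nonvanishing of a polynomial in $\veps$, $\xi(P_j)$, $a_l$, $c_l$. Consider the coefficient of the lowest power of $\veps$ in this polynomial. We can prescribe values in $(0,1)$ for $|\xi(P_j)|$, $|a_l|$, $|c_l|$ so that one monomial of this coefficient dominates the sum of the others. Fix these radii, and let $\rho_j$ be the value of $|\xi(P_j)|$. For all small $\veps>0$, the torus on which $P_j\in\beta_{\rho_j}$ and $a_l,c_l$ have the prescribed absolute values is contained in $U(\C)$. Below, $\veps$ is sufficiently small, and the implied constants do not depend on it.

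Letting in addition $Q_j$ range over $\alpha$ for $j\leq i$, and putting $Q_j=Q^0$ for $j>i$, we obtain a torus $\Theta$ of dimension $n$. On $\Theta$ we have $x_l=c_l+O(\veps)$. Thus, in \eqref{EQ:cover}, one of $y_l,z_l$ is $O(\veps)$ and the other is $1+c_l+O(\veps)$. For each $K\subseteq\{1,\dots,r\}$, we get a lift $\Theta_K\subseteq Y$ of $\Theta$ by taking $y_l$ to be the small one exactly when $l\in K$.

On $\Theta_K$, the form $q_l$ is within $O(\veps)$ of
\begin{align*}
&(S+T)^2+c_l(S-T)^2&&\text{if }l\notin K,\\
&a_l^{-1}\bigl((S+a_lT)^2+c_l(S-a_lT)^2\bigr)&&\text{if }l\in K.
\end{align*}
It is therefore topologically isomorphic to $\langle1,c_l\rangle$ or $\langle a_l,a_lc_l\rangle$, respectively. The bundle $L_j$ has degree $\pm1$ on $\alpha\times\beta_{\rho_j}$. Let $\omega_j$ be the top class of this $2$-torus, and let $(a_l),(c_l)$ be the top classes of the $a_l$-circle and the $c_l$-circle. On $\Theta_K$ we then have
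\[
w(V)=\prod_{j\leq i}(1+\omega_j)\prod_{l\notin K}\bigl(1+(c_l)\bigr)\prod_{l\in K}\bigl(1+(c_l)+(a_l)(c_l)\bigr).
\]

The monomials in this product are Poincar\'e dual to the subtori $Z\subseteq\Theta_K$ obtained by freezing coordinates as follows:
\begin{itemize}
\item for each $j\leq i$, freeze both of $P_j,Q_j$, or neither;
\item for each $l$, freeze neither of $a_l,c_l$, or $c_l$ alone, or (only if $l\in K$) both.
\end{itemize}
We freeze $Q_j$ at $Q^0$, $c_l$ at $-|c_l|$, and $P_j,a_l$ at values chosen once and for all. Evaluating Lemma~\ref{LM:top}(ii) on each $\Theta_K$ and summing gives
\begin{equation}\label{EQ:sum}
\sum_K\sum_{Z\subseteq\Theta_K}\langle s_{\dim Z},[Z]\rangle=0.
\end{equation}

\emph{Step 3: The sum is $1$.} Consider first those $Z$ for which no $c_l$ is frozen alone. They have even dimension, and exactly one of them is a point, namely for $K=\{1,\dots,r\}$. By Lemma~\ref{LM:top}(i) and (iii), they contribute $1$ to \eqref{EQ:sum}.

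The other $Z$ come in pairs. Given $Z\subseteq\Theta_K$, take the least $l$ for which $c_l$ is frozen alone, and let $Z'$ be obtained from $Z$ by interchanging $y_l$ and $z_l$. This changes only whether $l$ belongs to $K$. We show that each pair contributes $0$.

If none of $Q_1,\dots,Q_d$ is constant on $Z$, then $i=d$ and $\dim Z\geq2d+1$. Since $r>0$, our hypothesis gives $d\geq4$. So $\dim Z\geq9$, and both terms vanish by Lemma~\ref{LM:top}(iii).

Otherwise some $Q_j$ equals $Q^0$ on $Z$. In this case we show that $Z$ and $Z'$ are homotopic in $Y$. Put
\[
t=-|c_l|+\frac{\veps}{\xi-l-1},
\]
and move $\xi=\xi(Q_j)$ as follows. Go from $\frac12$ to $l+\frac12$ along a fixed arc in the upper half-plane. Continue along the real axis towards $l+1$ until $t=-1+3\sqrt\veps$. Let $t$ run once around the circle with center $-1+2\sqrt\veps$ and radius $\sqrt\veps$. Finally, return by the same route. While $t$ is on the circle, $\xi$ stays within $O(\veps)$ of $l+1$, so this loop lifts to a loop in $C_\veps(\C)$ based at $Q^0$.

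Move $Q_j$ along this loop, leaving the point of $B$ and the other $Q_{j'}$ unchanged. Throughout the motion, uniformly on $Z$, we have $x_l=t+O(\veps)$ and $x_{l'}=c_{l'}+O(\veps)$ for $l'\neq l$. In particular, $x_1,\dots,x_r$ are bounded away from $0$, so $\Delta_1,\dots,\Delta_r$ do not vanish. They also avoid the branch points $-1\pm2\sqrt\veps$ of the double covers \eqref{EQ:cover}. The motion therefore lifts to a homotopy of $Z$ in $Y$. Since $x_l$ winds once around exactly one branch point, and the other $x_{l'}$ wind around neither, the homotopy ends at $Z'$.

The left side of \eqref{EQ:sum} is thus $1$, a contradiction.
\end{proof}

\begin{prp}\label{PR:real}
Let $n\geq4$ be even. There is a smooth affine $\R$-domain $R$ of dimension $2$, and a quadratic space over $R$ of rank $n$ and Witt index at least $2$, which has no isometry of determinant $-1$.
\end{prp}

\begin{proof}
Put $f=(z-1)(z-2)$, $g=(z+1)(z+2)$ and
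\[
R=\R[x,y,z]/(x^2+y^2+fg).
\]
The real points form two spheres, $\Sigma_+$ over $-2\leq z\leq-1$ and $\Sigma_-$ over $1\leq z\leq2$. The complex points form the Milnor fiber of an $A_3$-singularity, which is simply connected. Hence $\mathrm{H}^1_{\text{\'et}}(R,\mu_2)=\R^\times/\R^{\times2}$, and the spinor norm of any isometry over $R$ has the same sign at all real points.

The ideal $I=(x+\sqrt{-1}\,y,f)$ of $R\otimes_\R\C$ satisfies $I\overline I=(f)$, because $f$ and $g$ are coprime. So $v\mapsto v\overline v/f$ makes $I$ a quadratic space of rank $2$ over $R$. It is positive definite on $\Sigma_+$ and negative definite on $\Sigma_-$. Let $V$ be the orthogonal sum of $(n-4)/2$ copies of $I$ and the hyperbolic space on the tangent module of $R$. Suppose that $V$ has an isometry $u$ of determinant $-1$.

Over the real points, write $V=V^+\perp V^-$ with $V^+$ positive definite and $V^-$ negative definite. The diagonal blocks of $u$ are automorphisms of $V^+$ and $V^-$; let $\delta^+$ and $\delta^-$ be the signs of their determinants. These signs are characters of the real orthogonal group. Checking on reflections, we see that $\delta^+\delta^-=\det u=-1$ and that $\delta^-$ is the sign of the spinor norm.

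Every automorphism of the tangent bundle $TS^2$ preserves its orientation, since its Euler number is nonzero. On $\Sigma_+$ we have $V^-\cong TS^2$, so $\delta^-=1$. On $\Sigma_-$ we have $V^+\cong TS^2$, so $\delta^+=1$ and $\delta^-=-1$. The spinor norm thus has different signs on the two spheres, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
Assume (c). The implication ``$\Rightarrow$'' in \eqref{EQ:crit} is Lemma~\ref{LM:nec}. For the converse, use $-1_A$ if $n$ is odd, Theorem~\ref{TH:exist}(i) if $i>d$ or $d=0$, and Theorem~\ref{TH:exist}(ii) in the remaining cases. This proves (a), and (a) clearly implies (b).

Suppose that (c) fails. Then $i\leq d$ and $n=2i+2r$ with $r\geq0$. Moreover, $r=0$, or $i<d$, or $i=d\geq4$, or $i=d=2$. Let $V$ be the space given by Proposition~\ref{PR:complex} in the first three cases, and by Proposition~\ref{PR:real} in the last. Then $\End_R(V)$ with the adjoint involution violates \eqref{EQ:crit}, so (b) fails.
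\end{proof}

\begin{example}\label{EX:no-summand}
Let $i=d\in\{1,3\}$ and $r\geq1$, and let $R$ and $V$ be constructed as in Step~1 of the proof of Proposition~\ref{PR:complex}. By Theorem~\ref{TH:exist}(ii), $V_R$ has isometries of determinant $-1$. We claim that none of them has order $2$. Equivalently, $V_R$ has no orthogonal summand of odd rank. In particular, it represents no unit and contains no hyperbolic plane $\langle1,-1\rangle$.

Suppose that $u$ acts as $-1$ on a summand $V_1$ of odd rank $k$ and as $1$ on its complement. Let $w_{\mathrm{ev}}$ be the even part of $w(V_1)$. The mapping torus of $-\id_{V_1}$ has total class
\[
\sum_jw_j(V_1)(1+\zeta)^{k-j}=w(V_1)+\zeta w_{\mathrm{ev}}.
\]
On a torus, $\mathrm{Sq}^1=0$, so Wu's formula $\mathrm{Sq}^1w_{2j}=w_1w_{2j}+w_{2j+1}$ gives $w(V_1)=(1+w_1(V_1))w_{\mathrm{ev}}$. Hence $\sum_js_j(u)=1+w_1(V_1)$ on every torus, and $s_j(u)$ vanishes there for all $j\geq2$. In Step~3, the hypothesis of Proposition~\ref{PR:complex} served only to discard tori of dimension at least $2d+1$. As $2d+1\geq3$, the same contradiction follows.
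\end{example}

\end{document}
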